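\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title[Subgroup lattices of linear and hyperbolic groups]{Subgroup lattices of linear and acylindrically hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20E15, 20F67, 20H20, 05E45}
\keywords{Subgroup lattice, projectivity, independence complex, linear groups, acylindrically hyperbolic groups.}

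\begin{abstract}
It is a classical problem to decide which groups are determined by their lattices of subgroups. We prove that this is the case for every linear group containing a non-abelian free subgroup, for every group with an action of general type on a hyperbolic space, and for every group mapping onto one of these. For acylindrically hyperbolic groups, and for subgroups of $\GL_d(\Z)$ that are not virtually solvable, every lattice isomorphism is induced by a unique group isomorphism. An example shows that this stronger conclusion fails for general linear groups. Finally, we show that a torsion-free hyperbolic group is already determined by the $2$-skeleton of its independence complex.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Write $\LL(G)$ for the lattice of all subgroups of a group $G$. A \emph{projectivity} from $G$ to a group $H$ is a lattice isomorphism $\LL(G)\to\LL(H)$. The group $G$ is \emph{determined by its subgroup lattice} if the existence of such a projectivity forces $H\cong G$. It is \emph{strongly determined} if every projectivity of $G$ is induced by a group isomorphism. The problem of finding the groups with these properties goes back to Rottlaender \cite{Rot} and Baer \cite{Baer}, and it is a main theme of the monographs \cite{Suz,Sch}.

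Many groups are not determined by their lattices. Rottlaender's examples are finite and solvable, and all Tarski monsters of prime exponent \cite{Ols} have the same lattice. On the positive side, Baer treated abelian groups with two independent elements of infinite order, and Sadovskii \cite{Sad} proved that non-abelian free groups are strongly determined. Later work covers free products \cite{Hol}, non-abelian torsion-free nilpotent groups, groups approximated by strongly determined groups, and particular families of matrix groups and of groups generated by involutions; see \cite[Ch.~7]{Sch}. To the best of our knowledge, the problem has remained open both for hyperbolic groups and for non-solvable linear groups in general.

Our first result settles these two cases. An isometric action on a geodesic Gromov hyperbolic space is \emph{of general type} if there are two loxodromic elements with no common fixed point on the boundary. No properness or faithfulness is required.

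\begin{theorem}\label{t:main}
Let $G$ be a group satisfying one of the following:
\begin{enumerate}[label=$(\alph*)$]
\item $G$ has a finite-dimensional representation, over some field, whose image contains a non-abelian free subgroup;
\item $G$ has an action of general type on a hyperbolic space.
\end{enumerate}
Then $G$ is determined by its subgroup lattice. More precisely, for every projectivity $\varphi$ from $G$ to a group $H$ there is an isomorphism $\psi:G\to H$ such that $\varphi(M)=\psi(M)$ for all subgroups $M$ of finite index in $G$.
\end{theorem}

\noindent
By the Tits alternative \cite{Tits}, a linear group that is finitely generated, or of characteristic zero, is therefore virtually solvable or determined by its subgroup lattice. The theorem applies to all lattices in non-compact semisimple Lie groups and, by inducing representations, to all groups with a subgroup of finite index mapping onto a non-abelian free group. Both hypotheses pass from a quotient of $G$ to $G$, whatever the kernel is.

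The groups in Theorem~\ref{t:main} need not be strongly determined, even if they are finitely generated and linear (see Example~\ref{ex:notstrong}). They are so in the following cases.

\begin{theorem}\label{t:strong}
Let $G$ be an acylindrically hyperbolic group, or a subgroup of $\GL_d(\Z)$ that is not virtually solvable. Then every projectivity of $G$ is induced by a unique group isomorphism. In particular, the automorphism groups of $G$ and of $\LL(G)$ are naturally isomorphic.
\end{theorem}

\noindent
Acylindrically hyperbolic groups \cite{Osin} include the non-elementary hyperbolic groups, all but finitely many mapping class groups of punctured closed surfaces, and the groups $\mathrm{Out}(F_n)$ with $n\geq2$. We make no assumption on finite normal subgroups.

Our construction resembles one of Lucchini and Stanojkovski \cite{LS}. A subset $X$ of $G$ is \emph{independent} if no $x\in X$ lies in $\gen{X\setminus\{x\}}$, and the finite independent subsets form the \emph{independence complex} $\Sigma(G)$. In \cite[Prop.~2.23]{LS} an index-preserving projectivity $\varphi$ of finite groups is replaced by a map of elements, sending each $x$ to a generator of $\varphi(\gen x)$. However the generators are matched, this map transports generated subgroups, and so it is an isomorphism of independence complexes. We show that for our groups the generators can be matched coherently. Sadovskii's theorem gives a preferred choice on each simplex of positive dimension that is a free basis, and we propagate it along the triangles of suitable subcomplexes of $\Sigma(G)$. A homomorphism is then obtained from this partial multiplication, in the manner of Weil's group chunk theorem \cite{Weil}. The necessary triangles are supplied by ping-pong.

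Lucchini and Stanojkovski conjecture that the independence complex of a finite group determines its subgroup lattice. We prove a counterpart of this for a class of infinite groups, where it combines with Theorem~\ref{t:strong} as follows.

\begin{theorem}\label{t:complex}
Let $G$ be a non-cyclic torsion-free hyperbolic group and let $H$ be any group. Let $\gamma:G\to H$ be a bijection such that a set $X$ of at most three elements is independent if and only if $\gamma(X)$ is. Then there is an isomorphism $\psi:G\to H$ with $\gamma(g)=\psi(g)^{\pm1}$ for every $g\in G$.
\end{theorem}

\smallskip\noindent
\textbf{Notation.}
Groups are not assumed to be finitely generated or countable. We write
\begin{itemize}
\item $\gen X$ for the subgroup generated by $X$;
\item $\partial X$ for the Gromov boundary of a hyperbolic space $X$;
\item $g^+$ and $g^-$ for the attracting and repelling points of a loxodromic element $g$;
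\item $\overline k$ for an algebraic closure of a field $k$.
\end{itemize}
A \emph{local field} is a non-discrete locally compact field with its absolute value.

\section{Projectivities and free simplices}\label{sec:general}

\noindent
In this section we isolate a property of $G$ that implies the conclusion of Theorem~\ref{t:main}. Throughout, $\varphi$ is a projectivity from $G$ to a group $H$.

\subsection{Subcomplexes of the independence complex}

The first lemma is the computation underlying \cite[Prop.~2.23]{LS}.

\begin{lemma}\label{lem:LS}
Let $X\subseteq G$ and let $\gamma:X\to H$ satisfy $\gen{\gamma(x)}=\varphi(\gen x)$ for all $x\in X$. Then $\varphi(\gen X)=\gen{\gamma(X)}$.
\end{lemma}

\begin{proof}
The subgroup $\gen X$ is the join of the subgroups $\gen x$, and $\varphi$ preserves arbitrary joins.
\end{proof}

\noindent
The following is due to Sadovskii \cite{Sad}; see also \cite[\S7.1]{Sch}.

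\begin{theorem}\label{thm:sad}
Every projectivity from a non-abelian free group to a group is induced by a unique isomorphism.
\end{theorem}

\noindent
For a non-abelian free subgroup $F$ of $G$, let $\sigma_F:F\to\varphi(F)$ be the isomorphism inducing $\varphi$ on $\LL(F)$. By uniqueness,
\begin{equation}\label{eq:restrict}
\sigma_{F'}=\sigma_F|_{F'}\quad\text{for all non-abelian } F'\leq F.
\end{equation}

\begin{definition}
Let $S$ be a finite subset of $G$ containing $1$. Elements $x_1,\dots,x_r$ form an \emph{$S$-free} set if, for all $s_1,\dots,s_r\in S$, the elements $s_1x_1,\dots,s_rx_r$ freely generate a free group of rank $r$.
\end{definition}

\noindent
The $S$-free sets form a subcomplex $\Sigma_S(G)$ of $\Sigma(G)$. For $g\in S$ and an ordered edge $(x,y)$ of $\Sigma_S(G)$, define
\[
\theta_g(x,y)=\sigma_{\gen{gx,y}}(gx)\,\sigma_{\gen{x,y}}(x)^{-1}\in H.
\]

\begin{lemma}\label{lem:triangle}
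If $g\in S$, then $\theta_g$ takes the same value on all six ordered edges of a triangle of $\Sigma_S(G)$.
\end{lemma}

\begin{proof}
Let $\{x,y,z\}$ be a triangle. Applying \eqref{eq:restrict} to $\gen{gx,y,z}$ and to $\gen{x,y,z}$ gives $\theta_g(x,y)=\theta_g(x,z)$.

Now let $\alpha=\sigma_{\gen{gx,gy,z}}$ and $\beta=\sigma_{\gen{x,y,z}}$. Both are defined on the non-abelian group $\gen{x^{-1}y,z}$, and they agree there by \eqref{eq:restrict}. Hence
\[
\alpha(gx)^{-1}\alpha(gy)=\alpha(x^{-1}y)=\beta(x^{-1}y)=\beta(x)^{-1}\beta(y).
\]
Thus $\alpha(gx)\beta(x)^{-1}=\alpha(gy)\beta(y)^{-1}$, that is, $\theta_g(x,z)=\theta_g(y,z)$. Permuting $x,y,z$ in the two identities proves the claim.
\end{proof}

\subsection{Ping-pong pairs}

\begin{definition}
A \emph{ping-pong pair} for $G$ consists of an element $t$ and a subset $\Omega=\Omega^{-1}$ of $G\setminus\gen t$ such that the following hold:
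\begin{enumerate}[label=(P\arabic*)]
\item for every finite $C\subseteq\Omega$ there is $N\geq1$ such that
\[
c_0t^{n_1}c_1\cdots t^{n_r}c_r\in\Omega
\]
whenever $r\geq0$, all $c_i$ lie in $C$, and all $|n_i|\geq N$;
\item any finitely many sets of the form $a\Omega b$, with $a,b\in G$, have a common element.
\end{enumerate}
\end{definition}

\noindent
For the rest of this section, assume that $G$ has a ping-pong pair $(t,\Omega)$. A \emph{germ} is a pair $\xi=(u,v)\in G^2$. We write $\xi(n)=ut^nv$ and $g\xi=(gu,v)$. The \emph{connectors} of a list of germs $\xi_i=(u_i,v_i)$ are the elements
\[
v_iu_j\ \ (\text{all } i,j),\qquad v_iv_j^{-1}\ \text{ and }\ u_i^{-1}u_j\ \ (i\neq j),
\]
together with their inverses. The list is \emph{transverse} if all its connectors lie in $\Omega$. It is \emph{$S$-transverse} if $(s_1\xi_1,\dots,s_r\xi_r)$ is transverse for all $s_i\in S$.

\begin{lemma}\label{lem:germs}
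Let $S$ be a finite subset of $G$ containing $1$. The following hold:
\begin{enumerate}[label=$(\arabic*)$]
\item If $(\xi_1,\dots,\xi_r)$ is $S$-transverse, then there is $N$ such that $\xi_1(n_1),\dots,\xi_r(n_r)$ form an $S$-free set whenever all $n_i\geq N$.
\item For every finite set $\mathcal G$ of germs there is a germ $\eta$ such that appending $\eta$ to any $S$-transverse list from $\mathcal G$, possibly empty, gives an $S$-transverse list.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) As $S$ is finite, it suffices to treat $S=\{1\}$. Take $N$ from (P1) for the set of connectors. A non-empty cyclically reduced word in the $\xi_i(n_i)$ evaluates to a conjugate of an element $t^{m_1}c_1\cdots t^{m_l}c_l$, where the $c_i$ are connectors and $|m_i|\geq N$. If this element were trivial, then $t^{-m_1}=c_1t^{m_2}\cdots c_l$ would lie in $\Omega$, which is impossible.

(2) By (P2), choose $u$ such that $v'su$ and $u'^{-1}s^{-1}s'u$ lie in $\Omega$ for all $(u',v')\in\mathcal G$ and $s,s'\in S$. Then choose $v$ such that $vsu$, $vsu'$ and $vv'^{-1}$ lie in $\Omega$ for all such $(u',v')$ and $s$. The germ $\eta=(u,v)$ is as required.
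\end{proof}

\subsection{From a projectivity to an isomorphism}

\begin{proposition}\label{prop:hom}
There is a homomorphism $\psi:G\to H$ such that, for every $g\in G$ and every $\{1,g\}$-transverse pair $(\xi,\eta)$, one has $\psi(g)=\theta_g(\xi(m),\eta(n))$ for all large $m$ and $n$. If $\varphi$ is induced by an isomorphism, then that isomorphism is $\psi$.
\end{proposition}

\begin{proof}
Put $S=\{1,g\}$. By Lemma~\ref{lem:germs}(2), there exist $S$-transverse pairs, and each such pair $(\xi,\eta)$ extends to an $S$-transverse triple $(\xi,\eta,\zeta)$. Take $N$ as in Lemma~\ref{lem:germs}(1). For $m,n\geq N$, two applications of Lemma~\ref{lem:triangle} give
\[
\theta_g(\xi(m),\eta(n))=\theta_g(\xi(m),\zeta(N))=\theta_g(\eta(N),\zeta(N)).
\]
So the left-hand side is eventually constant, and we call its value $\theta_g(\xi,\eta)$. By Lemma~\ref{lem:triangle}, this value is the same for all ordered pairs taken from an $S$-transverse triple.

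Let $(\xi',\eta')$ be another $S$-transverse pair. Lemma~\ref{lem:germs}(2) gives $\zeta,\zeta'$ such that
\[
(\xi,\eta,\zeta),\quad(\xi,\zeta,\zeta'),\quad(\xi',\zeta,\zeta'),\quad(\xi',\eta',\zeta)
\]
are $S$-transverse. Consecutive triples share a pair, so $\theta_g(\xi,\eta)=\theta_g(\xi',\eta')$. We define $\psi(g)$ to be this common value.

Now let $g,h\in G$ and let $(\xi,\eta)$ be $\{1,g,h,gh\}$-transverse. Then $(h\xi,\eta)$ is $\{1,g\}$-transverse. With $x=\xi(n)$, $y=\eta(n)$ and $n$ large, the definition of $\theta$ gives
\[
\psi(g)\psi(h)=\theta_g(hx,y)\,\theta_h(x,y)=\theta_{gh}(x,y)=\psi(gh).
\]
Finally, an isomorphism $\alpha$ inducing $\varphi$ restricts to every $\sigma_F$, and so $\theta_g(x,y)=\alpha(gx)\alpha(x)^{-1}=\alpha(g)$.
\end{proof}

\noindent
Call $x\in G$ \emph{regular} if $x$ and $\psi(x)$ have infinite order and $\gen{\psi(x)}=\varphi(\gen x)$.

\begin{lemma}\label{lem:regular}
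If $vu\in\Omega$, then $ut^nv$ is regular for all large $n$.
\end{lemma}

\begin{proof}
Extend $\xi=(u,v)$ to a transverse triple $(\xi,\eta_1,\eta_2)$, with $\eta_i=(u_i,v_i)$. Take $N$ from (P1) for its connectors, fix $n\geq N$, and put $x=\xi(n)$. By (P1), the elements
\[
v_ixu_j=(v_iu)t^n(vu_j),\qquad u_i^{-1}xu_j=(u_i^{-1}u)t^n(vu_j)
\]
lie in $\Omega$ for $i,j\in\{1,2\}$. Hence $(\eta_1,\eta_2)$ is $\{1,x\}$-transverse, and $\psi(x)=\theta_x(y,z)$ for $y=\eta_1(m)$, $z=\eta_2(m)$ and $m$ large. By the proof of Lemma~\ref{lem:germs}(1), the group $F=\gen{x,y,z}$ is free of rank $3$. Now \eqref{eq:restrict} yields
\[
\psi(x)=\sigma_F(xy)\sigma_F(y)^{-1}=\sigma_F(x),
\]
so $x$ is regular.
\end{proof}

\begin{theorem}\label{thm:criterion}
If $G$ has a ping-pong pair, then $\psi$ is an isomorphism, and $\varphi(M)=\psi(M)$ for every subgroup $M$ of finite index in $G$.
\end{theorem}

\begin{proof}
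Let $g\in M$, and let $B$ be a finite set with $G=MB^{-1}$. By (P2) there is $c\in G$ with $cB\subseteq\Omega\cap\Omega g^{-1}$. Hence there is $v\in M$ such that $v$ and $vg$ lie in $\Omega$. Choose $n$ large with $t^n\in M$, and put $x=t^nv$. By Lemma~\ref{lem:regular}, both $x$ and $gx$ are regular elements of $M$. Thus $M$ is generated by regular elements, and Lemma~\ref{lem:LS} gives $\varphi(M)=\psi(M)$. Taking $M=G$ shows that $\psi$ is surjective.

Suppose that $\psi(g)=1$, and choose $x$ as above. Then $\varphi(\gen{gx})=\varphi(\gen x)$, so $gx=x^{\pm1}$. Since $\psi(x)$ has infinite order, $g\neq x^{-2}$. Therefore $g=1$.
\end{proof}

\section{Groups with a ping-pong pair}

\noindent
In this section we prove Theorem~\ref{t:main}. Both cases rest on the following form of the usual ping-pong argument.

\begin{lemma}\label{lem:dyn}
Let $G$ act by homeomorphisms on a metrizable space $Y$ and let $t\in G$. Let $A\subseteq R\subseteq Y$, where $A$ is finite, non-empty and $t$-invariant, and $R$ is closed. Assume that, for all neighbourhoods $U$ of $A$ and $U'$ of $R$, one has $t^n(Y\setminus U')\subseteq U$ when $|n|$ is large. Then
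\[
\Omega=\{c\in G\mid cA\cap R=c^{-1}A\cap R=\emptyset\}
\]
is symmetric, is disjoint from $\gen t$, and satisfies \textup{(P1)}.
\end{lemma}

\begin{proof}
The first two claims are clear. Let $C=C^{-1}$ be a finite subset of $\Omega$. The finite set $CA$ misses $R$, so there are neighbourhoods $U$ of $A$ and $U'$ of $R$ with $CU\cap U'=\emptyset$. For $|n|$ large we then have $t^nCU\subseteq U$. Consequently a product as in (P1) maps $A$ into $CU$, which misses $R$. Its inverse is a product of the same kind.
\end{proof}

\subsection{Actions on hyperbolic spaces}

Let $X$ be a geodesic hyperbolic space. Its boundary is metrizable. A loxodromic isometry $g$ fixes only $g^+$ and $g^-$ in $\partial X$, and it has \emph{north-south dynamics}: for all neighbourhoods $U^\pm$ of $g^\pm$, one has $g^n(\partial X\setminus U^-)\subseteq U^+$ when $n$ is large. See \cite[Ch.~3 and \S6.1]{DSU}.

\begin{proposition}\label{prop:hyp}
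Let $G$ act isometrically on $X$, and let $t\in G$ be loxodromic with $t^+$ and $t^-$ in infinite $G$-orbits. Put $A=\{t^+,t^-\}$ and $\Omega=\{c\in G\mid cA\cap A=\emptyset\}$. Then $(t,\Omega)$ is a ping-pong pair.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:dyn} applies with $Y=\partial X$ and $R=A$. The complement of a set $a\Omega b$ is a union of at most four cosets of subgroups of infinite index. By Neumann's lemma \cite{Neu}, no group is a finite union of such cosets, which proves (P2).
\end{proof}

\subsection{Linear groups}

A matrix over a local field is \emph{proximal} if it has a unique eigenvalue of largest absolute value, and this eigenvalue is a simple root of the characteristic polynomial. The corresponding eigenline is its \emph{attracting point}, and the invariant complement is its \emph{repelling hyperplane}. Suitably scaled, the powers of a proximal matrix converge to a projection of rank one. They therefore converge to the attracting point, uniformly on compact subsets of projective space that miss the repelling hyperplane.

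In the next proof, Step 1 follows Tits \cite{Tits}, and Step 2 is the standard construction of simultaneously proximal elements; cf.\ \cite{AMS}.

\begin{proposition}\label{prop:lin}
Let $K$ be a field. Every subgroup $Q$ of $\GL_d(K)$ containing a non-abelian free group has a ping-pong pair.
\end{proposition}

\begin{proof}
We may assume that $K$ is algebraically closed. Give $Q$ the Zariski topology, and let $Q^\circ$ be its identity component. This is an irreducible normal subgroup, of finite index $m$ say.

\smallskip\noindent\emph{Step 1: a proximal representation.}
The group $[Q^\circ,Q^\circ]$ contains a free group $F$ of rank $2$. Some $a\in F$ has an eigenvalue $\lambda$ that is not a root of unity. Indeed, only finitely many roots of unity have degree at most $d$ over a given finitely generated field. If no such $a$ existed, $F$ would therefore have finitely many traces on each composition factor of $K^d$. By Burnside's theorem it would act on each factor as a finite group, so it would be virtually unipotent, which is absurd.

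Choose a countable dense subgroup $Q_0$ of $Q$ containing $a$, and a countable algebraically closed field $K_0\subseteq K$ with $Q_0\leq\GL_d(K_0)$. The group $\Gamma=Q_0\cap Q^\circ$ is dense in $Q^\circ$, and hence irreducible. By \cite[Lem.~4.1]{Tits}, the field generated by $\lambda$ embeds in a local field $k$ in such a way that $|\lambda|\neq1$. Since $k$ is uncountable, this embedding extends to $K_0\to\overline k$, and further to any countable extension of $K_0$. We regard $K_0$ as a subfield of $\overline k$. Note that finitely many elements of $\overline k$ always lie in a local field.

Replacing $a$ by $a^{-1}$ if necessary, assume that $|\lambda|>1$. Let $r$ be the number of eigenvalues of $a$ of largest absolute value, counted with multiplicity. Then $a$ is proximal on $\bigwedge^rK_0^d$. Let $V$ be the $\Gamma$-composition factor of this module on which the largest eigenvalue of $a$ occurs. Then $a$ is proximal on $V$. By density, $V\otimes K$ is an irreducible module for $Q^\circ$, with regular matrix coefficients. As $a\in[Q^\circ,Q^\circ]$ acts non-trivially, $\dim V\geq2$.

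Induce this module to $Q$, using coset representatives in $Q_0$. The result is a direct sum $V_1\oplus\dots\oplus V_m$, defined over $K_0$, whose summands are permuted by $Q$. Each $V_j$ is absolutely irreducible for $\Gamma$, and a conjugate of $a$ in $\Gamma$ is proximal on it.

\smallskip\noindent\emph{Step 2: the element $t$.}
Let $M_1,\dots,M_{2m}$ be the $\Gamma$-modules $V_j$ and their duals. An element is proximal on $V_j^*$ exactly when its inverse is proximal on $V_j$. So for each $i$ we can choose $a_i\in\Gamma$ proximal on $M_i$. By local compactness there is a sequence of exponents $n\to\infty$ along which, for all $i$ and $l$, suitable scalar multiples of $a_i^n|_{M_l}$ converge to a non-zero endomorphism $L_{il}$. Each $L_{ii}$ has rank one.

By Burnside's theorem, $\Gamma$ spans the endomorphism algebra of each $M_l$. Hence, for non-zero endomorphisms $L$ and $L'$ of $M_l$, each of the conditions $LcL'\neq0$ and $\tr(Lc)\neq0$ defines a non-empty Zariski open set of elements $c\in\Gamma$. As $\Gamma$ is irreducible, we can successively choose $c_1,\dots,c_{2m}\in\Gamma$ such that
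\[
L_{1l}\,c_1\,L_{2l}\,c_2\cdots L_{2m,l}\,c_{2m}
\]
has non-zero trace on $M_l$ for every $l$. This endomorphism has rank one, so it is proximal. Proximality is an open condition and is unaffected by scaling. Thus, for a large $n$ in our sequence, $t=a_1^nc_1\cdots a_{2m}^nc_{2m}$ is proximal on every $M_l$. In other words, both $t$ and $t^{-1}$ are proximal on every $V_j$.

\smallskip\noindent\emph{Step 3: the set $\Omega$.}
The group $Q$ acts on the disjoint union $Y$ of the projective spaces $\mathbb P(V_j)$. Let $A$ be the set of attracting points of $t$ and $t^{-1}$ in these spaces, and let $R$ be the union of their repelling hyperplanes. Both are defined over $K_0$. Since $\dim V_j\geq2$, the attracting point of each of $t^{\pm1}$ lies in the repelling hyperplane of the other, so $A\subseteq R$. Define $\Omega\subseteq Q$ by the formula in Lemma~\ref{lem:dyn}. It is symmetric and disjoint from $\gen t$.

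On a coset of $Q^\circ$, the condition that a given point of $A$ be mapped outside a given hyperplane is Zariski open. It is non-empty because the $V_j$ are irreducible. Therefore $\Omega$ is open and dense in $Q$, and (P2) follows.

To prove (P1), let $C\subseteq\Omega$ be finite. Extend the embedding $K_0\to\overline k$ to the field generated by $K_0$ and the entries of $C$. The action of $\gen{t,C}$ on $Y$, as well as $A$ and $R$, is then defined over a local field $k'$. Lemma~\ref{lem:dyn}, applied to $\gen{t,C}$ acting on $Y(k')$, gives (P1) for $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Theorem~\ref{thm:criterion}, it suffices to find a ping-pong pair. In case $(a)$, the image of $G$ has one by Proposition~\ref{prop:lin}. Any lift of $t$, together with the full preimage of $\Omega$, is then a ping-pong pair for $G$. In case $(b)$, let $t$ and $s$ be loxodromic with no common fixed point. The north-south dynamics of $s$ show that $t^+$ and $t^-$ have infinite orbits, so Proposition~\ref{prop:hyp} applies.
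\end{proof}

\section{When every projectivity is induced}

\noindent
This section contains the proof of Theorem~\ref{t:strong}. We first show that its conclusion does not extend to all groups in Theorem~\ref{t:main}.

\begin{example}\label{ex:notstrong}
Let $\Gamma\leq\SL_2(\Z[1/2])$ be a Schottky group of rank $2$ for the action on the Bruhat--Tits tree of $\SL_2(\mathbb Q_2)$. Every $x\in\Gamma\setminus\{1\}$ is loxodromic, so $\tr x\notin\Z$. Put $V=\Z[1/2]^2$ and $G=V\rtimes\Gamma$. This is a finitely generated subgroup of $\SL_3(\Z[1/2])$.

If $M\leq G$ is not contained in $V$, then $M\cap V$ is invariant under $x+x^{-1}=\tr x$ for some $x\neq1$. As $\Z[\tr x]=\Z[1/2]$, it is a $\Z[1/2]$-module. It follows that
\[
\varphi(M)=\begin{cases}2M&\text{if } M\leq V,\\ M&\text{otherwise}\end{cases}
\]
defines a non-trivial automorphism of $\LL(G)$. A non-abelian free subgroup $F$ meets $V$ trivially, so $\sigma_F$ is the identity, and hence so is $\psi$. By Proposition~\ref{prop:hom}, no automorphism of $G$ induces $\varphi$.
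\end{example}

\subsection{Acylindrically hyperbolic groups}

Recall that an action on $X$ is \emph{acylindrical} if for every $\varepsilon$ there are $L$ and $N$ such that at most $N$ group elements move each of two given points at distance at least $L$ by at most $\varepsilon$. The following is a combination of \cite[Thms.~1.1 and 1.2]{Osin}, \cite[Thm.~6.14]{DGO} and \cite[Lem.~5.6]{Hull}.

\begin{theorem}\label{thm:AH}
An acylindrically hyperbolic group $G$ is not virtually cyclic, and it has a largest finite normal subgroup $E$. It acts acylindrically on a geodesic hyperbolic space $X$ in such a way that:
\begin{enumerate}[label=$(\arabic*)$]
\item every element of $G$ is loxodromic or has bounded orbits;
\item there is a loxodromic $t\in G$ such that each of $t^+$ and $t^-$ has stabilizer $\gen t\times E$.
\end{enumerate}
\end{theorem}

\noindent
Fix such data, and let $A$ and $\Omega$ be as in Proposition~\ref{prop:hyp}, so that $(t,\Omega)$ is a ping-pong pair. The subgroup $E$ acts trivially on $Y=GA\subseteq\partial X$, and it is centralized by every conjugate of $t$. The next two results are a variant of the property $P_{\mathrm{naive}}$ of Abbott and Dahmani \cite{AD}. We prove them because we need the free factors to be regular.

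\begin{lemma}\label{lem:wander}
For every $g\in G$ there are a conjugate $s$ of $t$ and an open neighbourhood $U$ of $s^+$ in $Y$ such that $hU\cap U=\emptyset$ for all $h\in\gen g\setminus E$.
\end{lemma}

\begin{proof}
If $g$ is loxodromic, choose $s$ with $s^+\notin\{g^+,g^-\}$. Otherwise take $s=t$. In both cases no $h\in\gen g\setminus E$ fixes $s^+$, so any finite set of such $h$ can be dealt with by shrinking $U$. It therefore suffices to find $U$ such that $hU\cap U\neq\emptyset$ for only finitely many $h\in\gen g$. If $g$ is loxodromic, this follows from its north-south dynamics.

Assume that $g$ has bounded orbits. Fix $o\in X$, put $|p|=\dist(o,p)$, and choose $D$ with $|ho|\leq D$ for all $h\in\gen g$. Write $(\cdot|\cdot)$ for the Gromov product at $o$ on $X\cup\partial X$. There is $\delta$ such that $(x|z)\geq\min\{(x|y),(y|z)\}-\delta$ for all $x,y,z$, and each $h\in\gen g$ changes Gromov products by at most $D$. As $\gen to$ is a quasi-geodesic, there is $D_0$ such that $(p|t^+)\geq|p|-D_0$ for all $p=t^no$ with $n\geq0$.

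Fix such a point $p$, and let $U$ be an open neighbourhood of $t^+$ on which $(\,\cdot\,|t^+)\geq|p|$. Suppose that $h\in\gen g$ and $\omega,h\omega\in U$. Then both $(p|\omega)$ and $(p|h\omega)$ are at least $|p|-D_0-\delta$, and so $(hp|h\omega)\geq|p|-D_0-\delta-D$. It follows that $(p|hp)\geq|p|-D_0-2\delta-D$. Since $|hp|\leq|p|+D$, we obtain
\[
\dist(p,hp)=|p|+|hp|-2(p|hp)\leq3D+2D_0+4\delta.
\]
This bound does not depend on $p$. If $|p|$ is large enough, acylindricity applied to $o$ and $p$ leaves only finitely many $h$.
\end{proof}

\begin{proposition}\label{prop:intersection}
Let $\varphi$ be a projectivity of $G$ and let $g\in G$. There are $x,y\in G$ such that $x$, $gx$, $y$ and $gy$ are regular and $\gen{g,x}\cap\gen{g,y}=\gen g$.
\end{proposition}

\begin{proof}
Take $s$ and $U$ from Lemma~\ref{lem:wander}. By (P2) there is $b\in G$ such that $bA$ misses $\{s^+,s^-\}$. The sets $s^mbA$ converge to $s^+$ and do not contain it. We can thus choose $w_i=s^{m_i}b$, for $i=1,\dots,4$, such that the sets $w_iA$ have pairwise disjoint neighbourhoods $U_i\subseteq U$. For a large $n$ put
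\[
x=w_1t^nw_2^{-1},\qquad y=w_3t^nw_4^{-1}.
\]
These are products of conjugates of powers of $t$, so they centralize $E$.

The set $w_2A$ is disjoint from $w_1A$. It is also disjoint from $gw_1A$, since either $gU\cap U=\emptyset$ or $g$ acts trivially on $Y$. So $w_2^{-1}w_1$ and $w_2^{-1}gw_1$ lie in $\Omega$, and $x$ and $gx$ are regular by Lemma~\ref{lem:regular}. The same holds for $y$ and $gy$.

As $n$ is large, $x(Y\setminus U_2)\subseteq U_1$ and $x^{-1}(Y\setminus U_1)\subseteq U_2$. Thus every non-trivial power of $x$ maps the complement of $U_1\cup U_2$ into $U_1\cup U_2$. The same is true of $y$ and $U_3\cup U_4$. Every element of $\gen g\setminus E$ maps $U$ into $Y\setminus U$. The ping-pong lemma for $G/E$ acting on $Y$ now gives
\[
\gen{gE,xE,yE}=\gen{gE}*\gen{xE}*\gen{yE}.
\]
In particular $\gen{g,x}\cap\gen{g,y}\leq\gen gE$. Moreover, $\gen{g,x}\cap E$ is the normal closure of $\gen g\cap E$ in $\gen{g,x}$. This equals $\gen g\cap E$, which is centralized by $g$ and $x$. Hence $\gen{g,x}\cap\gen gE=\gen g$, and the claim follows.
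\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:strong}]
In both cases $G$ has a ping-pong pair; for linear groups this uses the Tits alternative. Let $\varphi$ be a projectivity of $G$, and let $\psi$ be the isomorphism from Theorem~\ref{thm:criterion}. Uniqueness is part of Proposition~\ref{prop:hom}. By Lemma~\ref{lem:LS}, it remains to show that $\varphi(\gen g)=\psi(\gen g)$ for all $g\in G$. Since $\varphi$ and $\psi$ preserve arbitrary intersections, it suffices to write $\gen g$ as an intersection of subgroups on which they agree.

If $G$ is acylindrically hyperbolic, take $x$ and $y$ from Proposition~\ref{prop:intersection}. The groups $\gen{g,x}=\gen{gx,x}$ and $\gen{g,y}=\gen{gy,y}$ are generated by regular elements, so $\varphi$ and $\psi$ agree on them by Lemma~\ref{lem:LS}.

Every solvable subgroup of $\GL_d(\Z)$ is closed in the profinite topology \cite[Ch.~4, \S C]{Seg}. So, if $G\leq\GL_d(\Z)$, then $\gen g$ is an intersection of subgroups of finite index in $G$, and Theorem~\ref{thm:criterion} applies.
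\end{proof}

\noindent
Example~\ref{ex:notstrong} relies on an abelian normal subgroup. We do not know the answer to the following.

\begin{question}
Let $G$ be a non-trivial linear group of characteristic zero with no non-trivial virtually solvable normal subgroup. Is $G$ strongly determined by its subgroup lattice?
\end{question}

\section{Independence complexes of hyperbolic groups}

\noindent
In this section we prove Theorem~\ref{t:complex}, and $G$, $H$ and $\gamma$ are as in its statement. We use the following standard facts about $G$. Its boundary is uncountable, and its non-trivial elements are loxodromic. The centralizer of $g\neq1$ is the unique maximal cyclic subgroup containing $g$. This subgroup is malnormal and is the stabilizer of each of $g^+$ and $g^-$.

We first recover the cyclic subgroups from the $1$-skeleton, by comparing neighbourhoods in the power graph. Similar arguments appear in \cite{CGJ} and \cite[\S2.2]{LS}.

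\begin{lemma}\label{lem:cyclic}
The group $H$ is torsion-free, and $\gamma(\gen x)=\gen{\gamma(x)}$ for all $x\in G$.
\end{lemma}

\begin{proof}
The only dependent singleton is $\{1\}$, so $\gamma(1)=1$. For a non-trivial element $x$ of either group, let $N(x)$ be the set of non-trivial $y$ with $y\in\gen x$ or $x\in\gen y$. Then $\gamma(N(x))=N(\gamma(x))$.

Suppose that $x$ has infinite order and that $y$ is a \emph{proper power} of $x$, meaning $y=x^j$ with $|j|\geq2$. Then $N(x)\setminus N(y)$ is infinite, as it contains $x^p$ for every prime $p$ not dividing $j$. In $G$, moreover, $N(y)\setminus N(x)$ is finite, because $y$ has finitely many roots. In particular, elements $x,y$ of $G$ satisfy $N(x)=N(y)$ only if $y=x^{\pm1}$.

It follows that every cyclic subgroup of $H$ has at most two generators, so torsion elements of $H$ have order at most $6$. Every non-trivial element of $G$ lies in an infinite set of non-trivial elements in which all pairs are dependent, so the same holds in $H$. If such a set contained a torsion element, it would lie in a cyclic group of order at most $6$. Hence $H$ is torsion-free.

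Let $y$ be a proper power of $x$ in $G$. Then one of $\gamma(x)$ and $\gamma(y)$ is a proper power of the other. Since $N(\gamma(y))\setminus N(\gamma(x))$ is finite, $\gamma(y)$ is a proper power of $\gamma(x)$. Also $\gamma(x^{-1})=\gamma(x)^{-1}$, since $\gamma(x)$ and its inverse have the same neighbourhood. Thus $\gamma$ preserves the direction of every dependent pair, which proves the lemma.
\end{proof}

\begin{lemma}\label{lem:escape}
Let $a,b,c\in G$ with $ab\neq ba$ and $c\neq1$. Then $a\notin\gen{b,c^k}$ for all large $k$.
\end{lemma}

\begin{proof}
This is clear if $c$ commutes with $b$, so assume that it does not. Put $C=\{c^+,c^-\}$. Then $C$ misses $\{b^+,b^-\}$, and $b^jC\cap C=\emptyset$ for $j\neq0$. Choose $\omega\in\partial G$ fixed by no non-trivial element of $G$. Neither $\omega$ nor $a\omega$ lies in $\gen bC\cup\{b^+,b^-\}$. By the north-south dynamics of $b$, there is therefore a neighbourhood $U$ of $C$ such that $b^jU\cap U=\emptyset$ for $j\neq0$ and $\omega,a\omega\notin\gen bU$.

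For $k$ large, every non-trivial power of $c^k$ maps $\partial G\setminus U$ into $U$. An element of $\gen{b,c^k}\setminus\gen b$ has the form
\[
b^{j_0}c^{km_1}b^{j_1}\cdots c^{km_r}b^{j_r},
\]
with $r\geq1$ and with all $m_i$ and $j_1,\dots,j_{r-1}$ non-zero. It maps $\omega$ into $b^{j_0}U$, so it differs from $a$. As $a\notin\gen b$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:complex}]
We claim that $\gamma(\gen{a,b})=\gen{\gamma(a),\gamma(b)}$ for all $a,b\in G$. If $a$ and $b$ commute, they lie in a cyclic subgroup, on which $\gamma$ induces a projectivity by Lemma~\ref{lem:cyclic}. The claim follows in this case.

Assume that $ab\neq ba$, and let $c\neq1$. By Lemma~\ref{lem:escape}, for all large $k$ we have
\begin{equation}\label{eq:escape}
a\notin\gen{b,c^k},\qquad b\notin\gen{a,c^k}.
\end{equation}
Suppose that $\gamma(c)\in\gen{\gamma(a),\gamma(b)}$. By Lemma~\ref{lem:cyclic}, the same holds for $\gamma(c^k)$, and so $\{a,b,c^k\}$ is dependent. By \eqref{eq:escape}, $c^k\in\gen{a,b}$ for all large $k$, whence $c\in\gen{a,b}$. We have now shown that $\gen{\gamma(a),\gamma(b)}\subseteq\gamma(\gen{a,b})$ for all pairs $a,b$.

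Conversely, suppose that $c\in\gen{a,b}$. For large $k$, the set $\{\gamma(a),\gamma(b),\gamma(c^k)\}$ is dependent. By \eqref{eq:escape} and the inclusion just proved, neither $\gamma(a)$ nor $\gamma(b)$ lies in the subgroup generated by the other two elements. Hence $\gamma(c^k)\in\gen{\gamma(a),\gamma(b)}$ for all large $k$. By the commuting case, $\gamma(c^k)$ and $\gamma(c^{k+1})$ generate $\gen{\gamma(c)}$, and the claim follows.

A non-empty subset of a group is a subgroup exactly when it contains $\gen{a,b}$ for all of its elements $a,b$. So $\gamma$ induces a projectivity from $G$ to $H$. By Theorem~\ref{t:strong}, this projectivity is induced by an isomorphism $\psi$. Then $\gen{\gamma(g)}=\gen{\psi(g)}$ for all $g$, and so $\gamma(g)=\psi(g)^{\pm1}$.
\end{proof}

\noindent
Triples cannot be replaced by pairs in Theorem~\ref{t:complex}. Indeed, the non-trivial elements of $G$ are partitioned by countably infinitely many maximal cyclic subgroups, and so all these groups $G$ have isomorphic $1$-skeletons. We conclude with a question that our methods leave open.

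\begin{question}
Is every group in Theorem~\ref{t:main} determined by its independence complex?
\end{question}

\end{document}
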